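\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}

\title{The maximum density of directed simplices\\ in a $d$-tournament has order $1/d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Orient every $d$-subset of a large set, and let $c_d$ be the largest possible limiting proportion of $(d+1)$-sets that are directed simplices. Leader and Tan proved that $(2-o(1))/d^2\le c_d\le 1/(d+1)$ and asked for the growth rate of $c_d$. We prove that $c_d\ge 1/(800d)$ for every $d\ge2$, so $c_d=\Theta(1/d)$. As a consequence, the $r$-uniform suspension of every $3$-chromatic graph has Tur\'an density $\Theta(1/r)$. This removes the factor $(\log r)^{1+o(1)}$ from a recent bound of Pikhurko, Yang and Zhu.
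\end{abstract}

\section{Introduction}

We use the definitions of Leader and Tan \cite{LT}. An \emph{orientation} of a $1$-set is a sign, and an orientation of a $2$-set assigns opposite signs to its two points. For $d\ge3$, an orientation of a $d$-set is a choice of pairwise compatible orientations of its $(d-1)$-subsets. Two oriented sets of the same size that differ in one element are \emph{compatible} if they give opposite orientations to their intersection. A \emph{$d$-tournament} is a set together with an orientation of each of its $d$-subsets. A $(d+1)$-set in it is a \emph{directed simplex} if its $d$-subsets are pairwise compatible. Let $c_d$ be the limit, as $n\to\infty$, of the maximum number of directed simplices in a $d$-tournament on $n$ vertices, divided by $\binom n{d+1}$.

\subsection*{Previous results}

It is classical that $c_2=1/4$. Leader and Tan \cite{LT} proved that $c_3=1/4$ and that
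\begin{equation}\label{eq:LT}
\frac1{1+\binom{d+1}2}\le c_d\le
\begin{cases}1/(d+1)&\text{if $d$ is odd},\\ 1/(d+2)&\text{if $d$ is even}.\end{cases}
\end{equation}
They asked whether their lower-bound construction is optimal or nearly optimal (Question~1), and what the growth rate of $c_d$ is (Question~2). To our knowledge, \eqref{eq:LT} has remained the best estimate for large $d$.

There has been recent progress on related Tur\'an problems. For a graph $\Gamma$, the \emph{suspension} (or \emph{augmentation}) $\Gamma(r)$ is the $r$-graph obtained by adding the same $r-2$ new vertices to every edge of $\Gamma$. Write $\pi$ for Tur\'an density. If $\Gamma$ is $3$-chromatic, then $\pi(\Gamma(r))\le1/r$; see \cite[Section~1]{PYZ}. For the triangle, lower bounds on $\pi(K_3(r))$ of order $r^{-2}$, $r^{-2}\sqrt{\log r}$ and $r^{-1}(\log r)^{-2-\varepsilon}$ were proved by Sidorenko \cite{Sid}, Clemen \cite{Cle}, and Yang and Zhu \cite{YZ}, respectively. Pikhurko, Yang and Zhu \cite[Theorems 1.1 and 1.5]{PYZ} then proved
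\begin{equation}\label{eq:PYZ}
\pi(K_3(r))\ge\frac{e^{-1}-o(1)}r
\qquad\text{and}\qquad
\pi(\Gamma(r))\ge\frac1{r(\log r)^{1+o(1)}}
\end{equation}
for every fixed $3$-chromatic $\Gamma$. They report that Pickhardt independently proved $\pi(K_3(r))=\Theta(1/r)$.

As we recall in Section~\ref{sec:sketch}, $c_{r-1}\le\pi(\Gamma(r))$ for every non-bipartite $\Gamma$. So a lower bound on $c_{r-1}$ gives a lower bound on all these Tur\'an densities at once, whereas \eqref{eq:PYZ} gives no lower bound on $c_{r-1}$.

\subsection*{New results}

We show that the upper bound in \eqref{eq:LT} has the right order.

\begin{theorem}\label{thm:main}
For all $n>d\ge2$ there is a $d$-tournament on $n$ vertices with at least $\frac1{800d}\binom n{d+1}$ directed simplices. Hence
\[
\frac1{800d}\le c_d\le\frac1{d+1}.
\]
\end{theorem}

This determines the growth rate asked for in Question~2 of \cite{LT}, and answers Question~1 negatively for large $d$. We have not optimised the constant. The first step of the proof gives a bound that is better for moderate $d$.

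\begin{theorem}\label{thm:log}
For all integers $n>d\ge2$ and $L\ge1$ there is a $d$-tournament on $n$ vertices in which the proportion of directed simplices is at least
\[
\frac1{dL}\left(1-\binom{d+1}2 2^{-L}\right).
\]
For a suitable $L$, this exceeds the lower bound in \eqref{eq:LT} for every $d\ge30$.
\end{theorem}

Theorem~\ref{thm:main} also removes the logarithmic loss in \eqref{eq:PYZ}. The \emph{link} of an $(r-2)$-set $K$ in an $r$-graph is the graph of pairs $uv$ such that $K\cup\{u,v\}$ is an edge.

\begin{corollary}\label{cor:turan}
For all $n\ge r\ge3$ there is an $r$-graph on $n$ vertices with at least $\frac1{800r}\binom nr$ edges in which the link of every $(r-2)$-set is bipartite. Hence every $3$-chromatic graph $\Gamma$ satisfies
\[
\frac1{800r}\le\pi(\Gamma(r))\le\frac1r .
\]
\end{corollary}

The order of magnitude is new for triangle-free $\Gamma$, such as the odd cycles of length at least five. If $\Gamma$ contains a triangle, the first bound in \eqref{eq:PYZ} applies and has a better constant.

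\subsection*{Method}

We label almost all $(d+1)$-subsets $S$ of an interval with $O(d)$ labels. For every $x\in S$, the label of $S$ and the set $S\setminus\{x\}$ will determine the parity of the position of $x$ in $S$. Each label class then consists of directed simplices of a single $d$-tournament (Section~\ref{sec:sketch}).

In Section~\ref{sec:basic} we do this with $O(d\log d)$ labels. We combine the single-deletion-correcting codes of Tenengolts \cite{Ten} with the ``first differing digit'' map from the Erd\H os--Hajnal stepping-up lemma (see \cite{GRS}). The main new step is Lemma~\ref{lem:amp} in Section~\ref{sec:amp}. It passes to a much longer interval and lowers the probability that a random set is unlabelled, while barely increasing the number of labels per point. Iterating it in Section~\ref{sec:proof} removes the logarithm.

\section{Sketches and tournaments}\label{sec:sketch}

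For a finite set $S$ of reals and $x\in S$, write $S-x=S\setminus\{x\}$ and
\[
\rk(x,S)=|\{y\in S:y<x\}|.
\]
All intervals of reals are bounded and of the form $[\alpha,\beta)$. A \emph{family} on an interval $J$ is a non-empty collection of finite subsets of $J$ that is \emph{closed under taking subsets}. In every family we use, membership depends only on the numbers of points in finitely many subintervals. Thus all events below are measurable.

\begin{definition}
A \emph{sketch of size $M$} for a family $\cG$ on $J$ is a pair $(h,D)$. The \emph{label} $h$ is a map $\cG\to\{0,\dots,M-1\}$. The \emph{decoder} $D$ assigns an integer $D(F,\tau)$ to every finite $F\subset J$ and every $\tau\in\{0,\dots,M-1\}$. We require that
\[
D(S-x,h(S))\equiv\rk(x,S)\pmod2\qquad\text{whenever }x\in S\in\cG .
\]
The sketch is \emph{exact} if the two sides are always equal as integers.
\end{definition}

To construct a sketch, it suffices to define $h$ and to show that the pair $(S-x,h(S))$ determines the parity of $\rk(x,S)$. On inputs that do not arise in this way we set $D=0$. It will matter in Lemma~\ref{lem:amp} that $D$ is defined on all inputs. A sketch of size $M$ also gives a sketch of any larger size.

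\begin{lemma}\label{lem:tour}
Let $d\ge2$, and let $\cG$ be a family on $J$ with a sketch of size $M$. Suppose that $d+1$ independent uniform points of $J$ form a member of $\cG$ with probability at least $\rho$. Then for every $n>d$ some $d$-tournament on $n$ vertices has at least $\frac\rho M\binom n{d+1}$ directed simplices.
\end{lemma}

\begin{proof}
We use the usual sign convention. The two orientations of a finite set $F$ of reals are named $\pm1$, in such a way that orientation $\epsilon$ of $F$ gives $F-y$ the orientation $\epsilon(-1)^{\rk(y,F)}$.

Let $S=\{x_0<\dots<x_d\}$, and give $S-x_i$ the orientation $\epsilon_i$. For $i<j$, the sets $S-x_i$ and $S-x_j$ give their intersection the orientations $\epsilon_i(-1)^{j-1}$ and $\epsilon_j(-1)^i$. So $S$ is directed if and only if $(-1)^i\epsilon_i$ does not depend on $i$. (The same computation justifies the sign convention, by induction on the size of the set.)

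Choose $n$ independent uniform points of $J$. By linearity of expectation, there is an outcome in which they are distinct and at least $\rho\binom n{d+1}$ of their $(d+1)$-subsets belong to $\cG$. At least a $1/M$ fraction of these subsets have the same label, say $\tau$. Give each $d$-set $F$ the orientation $(-1)^{D(F,\tau)}$. If $S\in\cG$ is a $(d+1)$-set with $h(S)=\tau$, then $\epsilon_i=(-1)^i$ for every $i$, so $S$ is directed.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:turan}, assuming Theorem~\ref{thm:main}]
Take as edges the directed simplices of the $(r-1)$-tournament given by Theorem~\ref{thm:main}. Fix an $(r-2)$-set $K$, and colour each vertex $v\notin K$ by the orientation that $K\cup\{v\}$ gives to $K$. If $K\cup\{u,v\}$ is directed, then $u$ and $v$ have different colours. So every link is bipartite, and the $r$-graph contains no $\Gamma(r)$ with $\Gamma$ non-bipartite. The upper bound is the known one quoted in the introduction.
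\end{proof}

\section{A sketch with a logarithmic loss}\label{sec:basic}

The following lemma is due to Tenengolts \cite{Ten}. We include a short proof, which uses a variant of the differential checksum of Nguyen, Cai and Siegel \cite{NCS}.

\begin{lemma}\label{lem:VT}
For all integers $m,L\ge1$ there is a map $T_m:\{0,\dots,L-1\}^m\to\{0,\dots,mL-1\}$ such that every word $w$ is determined by $T_m(w)$ together with any word obtained from $w$ by deleting one letter.
\end{lemma}

\begin{proof}
For a word $w$, put $z_0=0$ and let $z_j$ be the least integer with $z_j\ge z_{j-1}$ and $z_j\equiv w_j\pmod L$. Put $\sigma(w)=\sum_jz_j$ and $T_m(w)=\sigma(w)\bmod mL$.

Let $w'$ be obtained by deleting $w_i$, and let $z'_0,\dots,z'_{m-1}$ be its sequence. Then $z_j=z'_j$ for $j<i$, and $z'_{i-1}\le z_i<z'_{i-1}+L$. Put $\Delta=\sigma(w)-\sigma(w')$ and $y_j=z'_j+(m-j)L$. The numbers $y_j$ depend only on $w'$, and $mL=y_0>y_1>\dots>y_{m-1}$. There are two cases.
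\begin{itemize}
\item Suppose $i=m$ or $z_i\le z'_i$. Then $z_{j+1}=z'_j$ for $i\le j<m$, so $\Delta=z_i$ and $0\le\Delta<y_{m-1}$. The sequence $(z_j)$, and hence $w$, is found by inserting $\Delta$ into the non-decreasing sequence $(z'_j)$.
\item Otherwise $z_{j+1}=z'_j+L$ for $i\le j<m$, so $\Delta=z_i+(m-i)L$ and $y_i<\Delta<y_{i-1}$. These inequalities determine $i$, and $w_i=\Delta\bmod L$.
\end{itemize}
In both cases $0\le\Delta<mL$, so $T_m(w)$ and $w'$ determine $\Delta$. Comparing $\Delta$ with $y_{m-1}$ shows which case holds.
\end{proof}

Divide an interval $J$ into $2^L$ equal subintervals. Let $\cB(q,L)$ be the family of subsets of $J$ with at most $q$ points in total and at most one point in each subinterval.

\begin{lemma}\label{lem:basic}
For integers $q\ge2$ and $L\ge1$, the family $\cB(q,L)$ has an exact sketch of size $(q-1)L$.
\end{lemma}

\begin{proof}
Number the subintervals from left to right by the binary strings of length $L$ in lexicographic order. The \emph{address} of a point is the string of its subinterval. For points $x,y$ with different addresses, let $\delta(x,y)\in\{0,\dots,L-1\}$ be the first position at which the addresses differ. In that position the smaller point has digit $0$ and the larger has digit $1$. Consequently, if $x<y<z$ have different addresses, then
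\begin{equation}\label{eq:delta}
\delta(x,y)\ne\delta(y,z)\qquad\text{and}\qquad\delta(x,z)=\min\{\delta(x,y),\delta(y,z)\}.
\end{equation}

Give the label $0$ to sets with at most one point; if $S-x$ is empty then $\rk(x,S)=0$. For $S=\{x_0<\dots<x_m\}\in\cB(q,L)$ with $m\ge1$, let $w(S)$ be the word with letters $w_i=\delta(x_{i-1},x_i)$ for $1\le i\le m$. Put $h(S)=T_m(w(S))$, which is less than $(q-1)L$.

Suppose we are given $F=S-x$ and $h(S)$. In particular we know $m=|F|$. Among the one or two neighbours of $x$ in $S$, let $y$ be the one with the larger value of $\delta(x,y)$, and write $\{x,y\}=\{x_{i-1},x_i\}$. By \eqref{eq:delta}, the word $w(F)$ (empty if $m=1$) is obtained from $w(S)$ by deleting the $i$th letter. So Lemma~\ref{lem:VT} recovers $w(S)$.

Adjacent letters of $w(S)$ are different by \eqref{eq:delta}, so deletions at different positions give different words. Hence we also recover $i$. This identifies $y$, which is the point of rank $i-1$ in $F$. If the address of $y$ has digit $0$ in position $w_i$, then $y<x$ and $\rk(x,S)=i$. Otherwise $\rk(x,S)=i-1$.
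\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
By the union bound, $d+1$ independent uniform points form a member of $\cB(d+1,L)$ with probability at least $1-\binom{d+1}22^{-L}$. Now apply Lemmas~\ref{lem:tour} and~\ref{lem:basic}.

For the comparison with \eqref{eq:LT}, take $L=\lceil\log_2(4d(d+1))\rceil$. Then $\binom{d+1}22^{-L}\le\frac18$. For $d\ge30$ we have $L\le2\log_2(d+1)+3\le\frac7{16}(d+1)$. So the bound is at least $\frac7{8dL}\ge1/\binom{d+1}2$.
\end{proof}

\section{Combining sketches}\label{sec:amp}

In this section a long interval is divided into consecutive translates of an interval $J$, called \emph{cells}. For a finite set $S$ and a cell $c$, we write $S_c$ for the part of $S$ in $c$, regarded as a subset of $J$ by translation.

We begin with a simple product construction. The same two checksums are used by Yang and Zhu \cite{YZ}.

\begin{lemma}\label{lem:prod}
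Let $\cG$ be a family on $J$ with a sketch of size $M$. On an interval of $N$ cells, let $\cG^N$ be the family of sets $S$ with $S_c\in\cG$ for every cell $c$. Then $\cG^N$ has a sketch of size $NM$.
\end{lemma}

\begin{proof}
Let $(h,D)$ be the given sketch and number the cells $1,\dots,N$. Label $S$ by the pair
\[
\Bigl(\sum_c c\,|S_c|\bmod N,\ \sum_c h(S_c)\bmod M\Bigr).
\]
Given $F=S-x$, subtract the label of $F$ from that of $S$. The first coordinate gives the cell $c$ containing $x$, and then the second gives $h(S_c)$. Finally $\rk(x,S)\equiv\sum_{c'<c}|F_{c'}|+D(F_c,h(S_c))\pmod2$.
\end{proof}

This keeps the ratio of sketch size to interval length fixed, but it fails as soon as one cell lies outside $\cG$. The next lemma allows three such cells, and handles them with a second, more expensive sketch.

The difficulty is that a cell may lie outside $\cG$ in $S$ but inside $\cG$ in $S-x$. The decoder then cannot see which cell it is, and we cannot afford to encode both the cell and its expensive label. Instead we group the cells into rows, and encode only the row and the expensive label. The decoder applies the expensive decoder to \emph{every} cell of that row and adds the answers modulo $2$. One stored bit cancels all the unwanted terms.

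\begin{lemma}\label{lem:amp}
Let $\cG$ and $\cG^*$ be families on $J$ with sketches of sizes $M$ and $Q$, respectively. Let $A,B,\ell$ be positive integers with $AB\le2^\ell$, and put $P=2^{10}\ell$. For a finite subset $S$ of an interval of $AB$ cells, call a cell $c$ \emph{good} if $S_c\in\cG$, and \emph{bad} if $S_c\in\cG^*\setminus\cG$. Let $\cG'$ consist of the sets for which every cell is good or bad, and at most three cells are bad. Then $\cG'$ is a family with a sketch of size
\[
(A+2P)\bigl(B+(A+2)Q\bigr)M .
\]
\end{lemma}

\begin{proof}
When a point is deleted, a good cell stays good, and a bad cell either stays bad or becomes good. So $\cG'$ is closed under taking subsets.

Let $(h,D)$ and $(h^*,D^*)$ be the sketches for $\cG$ and $\cG^*$. Index the cells from left to right by the pairs $(i,j)$ with $1\le i\le A$ and $1\le j\le B$, in lexicographic order. \emph{Row $i$} consists of the cells $(i,1),\dots,(i,B)$, and $n_i(S)$ is the number of points of $S$ in row $i$. Let $X(S)$ be the set of bad cells of $S$. A row is \emph{marked} if it contains a bad cell.

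Identify the cells, in order, with the points $0,\dots,AB-1$ of $[0,2^\ell)$. Lemma~\ref{lem:basic} for $\cB(3,\ell)$ then gives an exact sketch of size $2\ell$ for sets of at most three cells. Denote its label map by $g$.

\medskip\noindent\textbf{The label.}
Let $S\in\cG'$. For each bad cell $c=(a,b)$ define the bit
\begin{equation}\label{eq:beta}
\beta_c(S)=\Bigl(\sum_{j<b}|S_{(a,j)}|+\sum_{j\ne b}D^*\bigl(S_{(a,j)},h^*(S_c)\bigr)\Bigr)\bmod2 .
\end{equation}
The \emph{record} of $S$ consists of $g(X(S))$ and the list of triples
\[
\bigl(\beta_c(S),\ |S_c|\bmod2,\ n_a(S)\bmod2\bigr),\qquad c=(a,b)\in X(S).
\]
The triples are listed in increasing order of $c$, and the list is padded with zero triples to length three. There are at most $2\ell\cdot8^3=P$ possible records. By a fixed numbering we regard the record as an integer $R(S)\in\{0,\dots,P-1\}$. It depends only on $X(S)$ and on the part of $S$ in the marked rows.

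Define the integers
\begin{align*}
U(S)&=R(S)+\sum_{i\text{ unmarked}}(P+i)\,n_i(S),\\
V(S)&=\sum_{(i,j)}j\,|S_{(i,j)}|+\sum_{(a,b)\in X(S)}\bigl(B+aQ+h^*(S_{(a,b)})-b\bigr),\\
W(S)&=\sum_{c\text{ good}}h(S_c).
\end{align*}
The label of $S$ is the triple
\[
\bigl(U(S)\bmod(A+2P),\ \ V(S)\bmod(B+(A+2)Q),\ \ W(S)\bmod M\bigr).
\]
The number of possible labels is as claimed.

\medskip\noindent\textbf{Decoding.}
We are given the label of $S$ and the set $F=S-x$. Since $F\in\cG'$, we can compute $X(F)$, $R(F)$, $U(F)$, $V(F)$ and $W(F)$. Write $\Delta U=U(S)-U(F)$, and define $\Delta V$ and $\Delta W$ in the same way. Let $c=(a,b)$ be the unknown cell containing $x$. Then
\begin{equation}\label{eq:rank}
\rk(x,S)=\sum_{i<a}n_i(F)+\sum_{j<b}|F_{(a,j)}|+\rk(x,S_c).
\end{equation}
There are three types of deletion, and the definition of $V$ gives the following values.
\[
\begin{array}{c|c|c|l}
\text{type}&c\text{ in }S&c\text{ in }F&\Delta V\\ \hline
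\mathrm{I}&\text{good}&\text{good}&b\\
\mathrm{II}&\text{bad}&\text{bad}&b+h^*(S_c)-h^*(F_c)\\
\mathrm{III}&\text{bad}&\text{good}&B+aQ+h^*(S_c)
\end{array}
\]
In types I and II we have $-Q\le\Delta V<B+Q$. In type III we have $B+Q\le\Delta V<B+(A+1)Q$. Together these two ranges form $B+(A+2)Q$ consecutive integers. So the label determines the integer $\Delta V$, and we know whether the deletion is of type III.

\medskip\noindent\emph{Types I and II.}
Here $X(S)=X(F)$, so $S$ and $F$ have the same marked rows. If row $a$ is unmarked, then $R(S)=R(F)$ and $\Delta U=P+a$. If row $a$ is marked, then $\Delta U=R(S)-R(F)$, so $|\Delta U|<P$. In either case $-P<\Delta U\le P+A$. Hence the label determines the integer $\Delta U$, and we know whether row $a$ is marked.

If row $a$ is unmarked, the deletion is of type I, and $c=(\Delta U-P,\Delta V)$.

If row $a$ is marked, we recover $R(S)=R(F)+\Delta U$. The lists in $R(S)$ and $R(F)$ are indexed by the same known set $X(F)$, so we can compare them triple by triple. The third bit differs exactly for the bad cells in row $a$. There is at least one such cell, so we find $a$. If the second bit differs in some triple, then that triple belongs to $c$ and the type is II. Otherwise the type is I and $b=\Delta V$.

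So in every case we know both the type and the cell $c$. In type I we recover $h(S_c)=(h(F_c)+\Delta W)\bmod M$, and $\rk(x,S_c)\equiv D(F_c,h(S_c))\pmod2$. In type II we recover $h^*(S_c)=\Delta V-b+h^*(F_c)$, and $\rk(x,S_c)\equiv D^*(F_c,h^*(S_c))\pmod2$. Now \eqref{eq:rank} gives the parity of $\rk(x,S)$.

\medskip\noindent\emph{Type III.}
Dividing $\Delta V-B$ by $Q$ with remainder gives $a$ and $\tau:=h^*(S_c)$. The marked rows of $S$ are those of $F$ together with row $a$, and $n_i(S)=n_i(F)$ for all $i\ne a$. So we can compute the sum over unmarked rows in $U(S)$. Subtracting it from the first coordinate of the label gives $R(S)$ modulo $A+2P$, and hence $R(S)$ itself.

We now know $g(X(S))$ and the set $X(F)=X(S)-c$. Since $g$ is the label map of an exact sketch, these determine the rank of $c$ in $X(S)$. So we know which triple of the record belongs to $c$, and we can read off $\beta_c(S)$.

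We have $S_{(a,j)}=F_{(a,j)}$ for $j\ne b$. Therefore \eqref{eq:beta} gives, modulo $2$,
\[
\beta_c(S)+\sum_{j=1}^BD^*(F_{(a,j)},\tau)
\equiv\sum_{j<b}|F_{(a,j)}|+D^*(F_c,\tau)
\equiv\sum_{j<b}|F_{(a,j)}|+\rk(x,S_c).
\]
By \eqref{eq:rank},
\[
\rk(x,S)\equiv\sum_{i<a}n_i(F)+\beta_c(S)+\sum_{j=1}^BD^*(F_{(a,j)},\tau)\pmod2 .
\]
Every term on the right is known, although we have not determined $b$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

For a family $\cG$ on an interval $J$, let $p(\cG)$ be the probability that a Poisson process of intensity $1$ on $J$ is \emph{not} a member of $\cG$. We need two estimates.

First, let $J$ have length $k$, and let $0<\varepsilon\le1$ with $(1+\varepsilon)k$ an integer. Then
\begin{equation}\label{eq:pB}
p\bigl(\cB((1+\varepsilon)k,L)\bigr)\le e^{-\varepsilon^2k/3}+k^22^{-L-1}.
\end{equation}
The first term is the Chernoff bound for having more than $(1+\varepsilon)k$ points. The second is the expected number of pairs of points that share one of the $2^L$ subintervals.

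Second, the restrictions of a Poisson process to different cells are independent. In Lemma~\ref{lem:amp}, a set outside $\cG'$ has a cell outside $\cG^*$ or four cells outside $\cG$. Hence
\begin{equation}\label{eq:pamp}
p(\cG')\le AB\,p(\cG^*)+\binom{AB}4p(\cG)^4 .
\end{equation}

\begin{proposition}\label{prop:iter}
For $u=0,1,2,\dots$ put $s_u=60\cdot3^u$ and $k_u=2^{s_u}$, so that $k_{u+1}=k_u^3$. There is a family $\cG_u$ on $[0,k_u)$ with $p(\cG_u)\le k_u^{-8}$ that has a sketch of size $M_u\le776\,k_u$.
\end{proposition}

\begin{proof}
Let $\cG_0=\cB(\frac{65}{64}k_0,600)$. By Lemma~\ref{lem:basic} it has a sketch of size $M_0\le610k_0$. By \eqref{eq:pB},
\[
p(\cG_0)\le e^{-2^{48}/3}+2^{-481}\le2^{-480}=k_0^{-8}.
\]

Suppose that $\cG_u$ has been constructed, with $p(\cG_u)\le k_u^{-8}$ and a sketch of size $M_u$. Write $s=s_u$ and $k=k_u$. Let $\cG^*=\cB(2k,28s)$ on $[0,k)$. By Lemma~\ref{lem:basic} it has a sketch of size $Q=56sk$. Since $k\ge2^{60}$, estimate \eqref{eq:pB} gives
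\[
p(\cG^*)\le e^{-k/3}+\tfrac12k^{-26}\le\tfrac34k^{-26}.
\]
Apply Lemma~\ref{lem:amp} to $\cG_u$ and $\cG^*$ with the integers
\[
A=k^{1/3},\qquad B=k^{5/3},\qquad\ell=2s,\qquad P=2^{11}s .
\]
As $AB=k^2=2^\ell$, we obtain a family $\cG_{u+1}$ on $[0,k^3)$. By \eqref{eq:pamp},
\[
p(\cG_{u+1})\le k^2\cdot\tfrac34k^{-26}+\frac{k^8}{24}\,k^{-32}\le k^{-24}=k_{u+1}^{-8}.
\]
Since $56(A+2)\le57A$, the size $M_{u+1}$ of its sketch satisfies
\begin{align*}
\frac{M_{u+1}/k_{u+1}}{M_u/k_u}
&=\Bigl(1+\frac{2P}A\Bigr)\Bigl(1+\frac{(A+2)Q}B\Bigr)\\
&\le\bigl(1+4096\,s2^{-s/3}\bigr)\bigl(1+57\,s2^{-s/3}\bigr)
\le\exp\bigl(4153\,s2^{-s/3}\bigr).
\end{align*}

In the series $\sum_{u\ge0}4153\,s_u2^{-s_u/3}$, the first term is $249180/2^{20}<0.238$. The second is less than $10^{-12}$, and each later term is less than half the one before. So the sum is less than $0.24$, and $M_u/k_u\le610\,e^{0.24}<776$ for every $u$.
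\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is \eqref{eq:LT}. For the lower bound, put $r=d+1$. If $r<2^{120}$, then Theorem~\ref{thm:log} with $L=240$ gives a proportion of at least $1/(480d)$.

Now let $r\ge2^{120}=k_0^2$. Choose $u$ so that $k=k_u$ satisfies $k^2\le r<k^6$. Put $N=\lceil1.001\,r/k\rceil$ and $K=Nk$. Then
\[
N\le2k^5\qquad\text{and}\qquad1.001\,r\le K\le1.001\,r+\sqrt r\le1.002\,d .
\]
Let $\cH=\cG_u^N$, a family on $[0,K)$. By Lemma~\ref{lem:prod} and Proposition~\ref{prop:iter}, it has a sketch of size at most $776K\le778d$. By the union bound, $p(\cH)\le Nk^{-8}\le2k^{-3}$.

Let $\varphi(m)$ be the probability that $m$ independent uniform points of $[0,K)$ do not form a member of $\cH$. Since $\cH$ is closed under taking subsets, $\varphi$ is non-decreasing. Let $Z$ be a Poisson variable with mean $K$. As $K-r\ge K/1001$, Chebyshev's inequality gives $\mathbb P(Z<r)\le1001^2/K\le\frac12$. Therefore
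\[
2k^{-3}\ge p(\cH)=\mathbb E\,\varphi(Z)\ge\tfrac12\varphi(r),
\]
so $\varphi(r)\le4k^{-3}<0.01$. By Lemma~\ref{lem:tour}, for every $n>d$ there is a $d$-tournament on $n$ vertices in which the proportion of directed simplices is at least
\[
\frac{0.99}{778\,d}>\frac1{800\,d}.\qedhere
\]
\end{proof}

We do not know whether $d\,c_d$ converges, or whether the upper bound in \eqref{eq:LT} is asymptotically sharp.

\end{document}
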